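\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\simat}[1]{\stackrel{#1}{\sim}}
\newcommand{\appat}[1]{\stackrel{#1}{\approx}}

\begin{document}
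\title{The Seminormal Form for Partition Algebras via Tabloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Enyang's formulae for the seminormal representations of the partition algebras (J.~Combin.~Theory Ser.~A 120:1737--1785, 2013), in their original normalisation. Each seminormal basis vector is shown to be a product of operators which insert a letter into a tabloid or delete one from it. We also correct some exceptional entries in the formulae for the involutions.
\end{abstract}

\maketitle

\section{Introduction}
The partition algebras arose in the study of the Potts model by Martin~\cite{Mar1,Mar2} and Jones~\cite{Jo}. They form a tower
\begin{align}\label{tower}
A_0(n)\subseteq A_1(n)\subseteq A_2(n)\subseteq\cdots
\end{align}
which acts on tensor powers of the permutation representation of $\Sy_n$. The even members commute with $\Sy_n$ and the odd members with $\Sy_{n-1}$. Halverson and Ram~\cite{HR} described the branching graph of~\eqref{tower} by alternately restricting and inducing between these two groups. They also constructed Jucys--Murphy elements $L_k$, and drew attention to the problem of finding an analogue of Young's seminormal form.

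This problem was solved by Enyang. He introduced involutions $\sigma_k$ which, with the contractions $e_k$, generate the partition algebras~\cite{En1}. He then computed the matrices of these generators in the eigenbasis $\{f_\ft\}$ obtained from the Murphy type basis of Enyang and Goodman~\cite{EG}; see~\cite[Theorems~5.1--5.4]{En2}. The formulae have recently been applied to quantum Fourier transforms by Foxman, Nehoran and Ding~\cite{FND}, and we know of no other derivation of them. Most of the labour in~\cite{En2} goes into the off-diagonal entries, which depend on the scaling of the $f_\ft$. They are found by rewriting the Murphy type basis, by calculations with braid relations for the various local shapes of a path, and by a recursion for Gram determinants. The diagonal entries of $e_k$ require in addition either Markov traces, as in Leduc and Ram~\cite{LR}, or a recursion for central elements, as in Nazarov~\cite{Na}.

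In this paper we replace these calculations by a formula for the vectors themselves. Let $U_a$ and $D_a$ be the operators which insert the letter $a$ into a given row of a tabloid, or delete it, and then project onto the Specht module. For large $n$, we identify $f_\ft$ with the function
\begin{align}\label{slogan}
(a_1,a_2,\ldots)\longmapsto \cdots U_{a_2}D_{a_2}U_{a_1}D_{a_1}\mathbf{1},
\end{align}
where $\mathbf{1}$ is the tabloid with a single row of length $n$, and the path $\ft$ prescribes the rows. No scalar intervenes, because the branching factors of the Murphy type basis act on tabloids as insertion and deletion. All entries of $e_k$, and the norms of the $f_\ft$, are then read off from the orthogonality relations between $U$ and $D$. For $\sigma_k$ there are two cases, each of which covers both parities of $k$.

Apart from textbook facts on symmetric groups, we quote two results, both of which serve to specify the objects in the theorem: the action of $L_k$ and $\sigma_k$ on tensor space~\cite{En1}, and the construction of the cell modules and their bases~\cite{EG}. We use no result of~\cite{En2}. Nor do we use the relations among the generators from~\cite{En1}, cell filtrations, the triangular action of the $L_k$, or the double centraliser theorem.

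Several of the ingredients have earlier sources. The relations between $U$ and $D$ are a form of Murphy's construction of Young's seminormal representations~\cite{Mu} and of the norm formula of James and Murphy~\cite{JM}, and our proof of them borrows from Okounkov and Vershik~\cite{OV}. Partition diagrams, and the elements $L_k$ and $\sigma_k$, have been interpreted through induction and restriction by Nyobe Likeng and Savage~\cite{LS}, Brundan and Vargas~\cite{BV}, and Creedon and De~Visscher~\cite{CD}, using Khovanov's Heisenberg category~\cite{Kh}. We take the elements $\tau_k$ of Lemma~\ref{commutator} from~\cite{CD}. The use of a commutation relation and of the bilinear form in Theorem~\ref{thm:back} follows~\cite{En2}. Products of branching maps like~\eqref{slogan} are a familiar description of Gelfand--Tsetlin vectors; see Grinko, Burchardt and Ozols~\cite{GBO} for the walled Brauer algebras. The new step is the exact identification of~\eqref{slogan} with $f_\ft$.

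Sections~\ref{sec:prelim} and~\ref{sec:cell} fix notation, and~\eqref{slogan} is established in Sect.~\ref{sec:semi}. The formulae are stated and proved in Sect.~\ref{sec:main}. Some exceptional entries of $\sigma_k$ are misstated in the arXiv version of~\cite{En2}, to which our references point, and disagree with the tables given there. We prove the correct values and list the differences in Remark~\ref{compare}. A worked example closes the paper.

\section{Preliminaries}\label{sec:prelim}
\subsection{Combinatorics}
We identify a partition with its diagram. The node $\alpha=(i,j)$, in row $i$ and column $j$, has \emph{content} $c(\alpha)=j-i$. The sets of addable and removable nodes of $\lambda$ are $A(\lambda)$ and $R(\lambda)$; the nodes in $A(\lambda)\cup R(\lambda)$ have distinct contents. We write $\lambda\pm\alpha$ for the result of adding or removing $\alpha$, and put $\lambda!=\prod_i\lambda_i!$. The product of the hook lengths of $\lambda$ is $H(\lambda)$. We write $\mu\rhd\lambda$ if $|\mu|<|\lambda|$, or if $|\mu|=|\lambda|$ and $\mu$ strictly dominates $\lambda$.

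Partitions denoted by $\lambda,\mu,\rho$ have their rows numbered from $1$. \emph{Partitions denoted by $\Gamma,\Lambda,\Omega$ have their rows numbered from $0$.} For large $N$, the \emph{padded} partition $\lambda[N]$ of $N$ is obtained from $\lambda$ by adjoining a row $0$ of length $N-|\lambda|$.

If $\Lambda=\Gamma+\alpha$ and $h_\beta$ is the hook length of $\beta$ in $\Lambda$, define
\begin{align*}
\gamma_{\Gamma\to\Lambda}=\prod_{\substack{\beta\ne\alpha\text{ in the}\\ \text{row of }\alpha}}\frac{h_\beta}{h_\beta-1},\qquad
\kappa_{\Gamma\to\Lambda}=\prod_{\substack{\beta\ne\alpha\text{ in the}\\ \text{column of }\alpha}}\frac{h_\beta}{h_\beta-1}.
\end{align*}
The same definition applies to unpadded partitions. We abbreviate these numbers to $\gamma_\alpha$ and $\kappa_\alpha$ when the shapes are clear. Note that $\gamma_\alpha\kappa_\alpha=H(\Lambda)/H(\Gamma)$.

\begin{lemma}\label{hooks}
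If $\Lambda=\Gamma+\alpha$, then
\begin{align}\label{eq:hooks}
\gamma_\alpha\kappa_\alpha
=\frac{\prod_{\beta\in A(\Gamma),\,\beta\ne\alpha}(c(\alpha)-c(\beta))}{\prod_{\beta\in R(\Gamma)}(c(\alpha)-c(\beta))}
=-\frac{\prod_{\beta\in A(\Lambda)}(c(\alpha)-c(\beta))}{\prod_{\beta\in R(\Lambda),\,\beta\ne\alpha}(c(\alpha)-c(\beta))}.
\end{align}
In the middle expression, the factors with $c(\beta)<c(\alpha)$ make up $\gamma_\alpha$ and the others make up $\kappa_\alpha$.
\end{lemma}
\begin{proof}
A column to the left of $\alpha$ with lowest node $\beta$ contributes $(c(\alpha)-c(\beta)+1)/(c(\alpha)-c(\beta))$ to $\gamma_\alpha$. Over a maximal run of columns of $\Gamma$ of equal length these factors telescope, leaving the addable node under the first column and the removable node at the foot of the last. This gives $\gamma_\alpha$, and transposition gives $\kappa_\alpha$. For the second equality, consider $\prod_{A(\Gamma)}(x-c(\beta))/\prod_{R(\Gamma)}(x-c(\beta))$. Replacing $\Gamma$ by $\Lambda$ turns $\alpha$ from addable to removable and, for each content $c(\alpha)\pm1$, either creates an addable node or destroys a removable one. So the quotient is multiplied by $((x-c(\alpha))^2-1)/(x-c(\alpha))^2$. Now let $x\to c(\alpha)$.
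\end{proof}

Let $\hat A_k$ be the set of partitions of size at most $k/2$. A \emph{path} to level $k$ is a sequence of partitions $\ft=(\ft^{(0)},\ldots,\ft^{(k)})$, starting at $\emptyset$, such that $\ft^{(i)}$ either equals $\ft^{(i-1)}$ or is obtained from it by removing a node ($i$ odd) or adding a node ($i$ even). Let $\hat A_k^\lambda$ be the set of paths with $\ft^{(k)}=\lambda$. In~\cite{En2}, the vertex $\lambda\in\hat A_k$ is written $(\lambda,l)$, where $l=\lfloor k/2\rfloor-|\lambda|$.

Throughout, $n$ is an integer which is large compared with the level. Pad $\ft^{(i)}$ to size $n$ for even $i$, and to size $n-1$ for odd $i$. Paths then correspond bijectively to sequences which start at the one-row partition of $n$ and alternately remove and add exactly one node. The steps with $\ft^{(i)}=\ft^{(i-1)}$ are those which use row $0$. If $\alpha_i$ is the node used at step $i$, put
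\begin{align*}
\gamma_\ft(i)=\gamma_{\alpha_i},\qquad \kappa_\ft(i)=\kappa_{\alpha_i},\qquad
c_\ft(i)=\begin{cases}c(\alpha_i),&\text{if $i$ is even,}\\ n-c(\alpha_i),&\text{if $i$ is odd.}\end{cases}
\end{align*}
The numbers $c_\ft(1),\ldots,c_\ft(i)$ determine $\ft$ up to level $i$. Since
\begin{align}\label{padnodes}
A(\lambda[N])=A(\lambda)\cup\{(0,N-|\lambda|+1)\},\qquad R(\lambda[N])=R(\lambda)\cup\{(0,N-|\lambda|)\},
\end{align}
Lemma~\ref{hooks} shows that all three quantities are rational functions of $n$. We use the same symbols for the elements of $\mathbb{F}=\Q(z)$ obtained on replacing $n$ by an indeterminate $z$. If $\alpha_i$ lies in row $0$, then $\kappa_\ft(i)=1$. Otherwise $\gamma_\ft(i)$ is unaffected by the padding, and by Lemma~\ref{hooks} it is the number denoted $\gamma_{\lambda\to\mu}$ in~\cite{En2}.

\subsection{Symmetric groups}
Let $X=\{1,\ldots,n\}$. Permutations of $X$ act on the left, and $(a\,a)$ means the identity. For $Y\subseteq X$ and $\Lambda\vdash|Y|$, a \emph{tabloid} of shape $\Lambda$ on $Y$ is a division of $Y$ into sets, called rows, of sizes $\Lambda_0,\Lambda_1,\ldots$. Let $M^\Lambda(Y)$ be the $\Q\Sy_Y$-module with these tabloids as an orthonormal basis, and let $S^\Lambda(Y)$ be its Specht submodule. We use the following classical facts~\cite{Ja,Mu,OV}.
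\begin{enumerate}
\item[(S1)] The $S^\Lambda(Y)$ are the distinct irreducible modules. They are absolutely irreducible, of dimension $|Y|!/H(\Lambda)$.
\item[(S2)] The module $S^\Lambda$ occurs once in $M^\Lambda$, and every other constituent $S^\Omega$ has $\Omega\rhd\Lambda$. Thus $S^\Omega$ has no non-zero vector fixed by a Young subgroup of type $\Lambda$ unless $\Omega\unrhd\Lambda$.
\item[(S3)] The restriction of $S^\Lambda$ is $\bigoplus_{\alpha\in R(\Lambda)}S^{\Lambda-\alpha}$, and the module induced from $S^\Gamma$ is $\bigoplus_{\alpha\in A(\Gamma)}S^{\Gamma+\alpha}$.
\item[(S4)] The element $J_a^Y=\sum_{u\in Y}(a\,u)$ acts as $c(\alpha)$ on the $\Sy_{Y\setminus a}$-constituent $S^{\Lambda-\alpha}$ of $S^\Lambda(Y)$.
\end{enumerate}
In (S4), the term $(a\,a)$ accounts for the numbering of rows from $0$. Let $P^\Lambda=P^\Lambda_Y$ be the central idempotent of $\Q\Sy_Y$ belonging to $\Lambda$, and write $[T]=P^\Lambda T\in S^\Lambda(Y)$ for $T\in M^\Lambda(Y)$. As $\Sy_Y$ is transitive on tabloids, the diagonal entries of the orthogonal projection $P^\Lambda$ are all equal. So every tabloid $T$ satisfies
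\begin{align}\label{tabnorm}
([T],[T])=\dim S^\Lambda/\dim M^\Lambda=\Lambda!/H(\Lambda).
\end{align}

\subsection{Partition algebras}
The algebra $\cA_{2r}$ is the free $\mathbb{Z}[z]$-module on the set partitions, or \emph{diagrams}, of $\{1,\ldots,r,1',\ldots,r'\}$. Diagrams are multiplied by stacking, with a factor $z$ for each component confined to the middle row. The subalgebra $\cA_{2r-1}$ is spanned by the diagrams in which $r$ and $r'$ share a block. Exchanging primed and unprimed vertices defines an anti-involution $*$.

With $z=n$, the algebra $\cA_{2r}$ acts on the right on vector-valued functions on $X^r$. For a diagram $\pi$, the value $(f\pi)(\mathbf{b})$ is the sum of $f(\ba)$ over those $\ba$ for which the labelling $i\mapsto a_i$, $i'\mapsto b_i$ is constant on the blocks of $\pi$. This is the usual action on tensor space. It commutes with the diagonal action of $\Sy_X$, and $*$ corresponds to transposition of matrices. Elements of $\cA_{2r-1}$ do not alter the last variable. The standard generators are the diagrams which act as follows: $s_i$ exchanges the variables $a_i$ and $a_{i+1}$; $e_{2i-1}$ sums over $a_i$; and $e_{2i}$ multiplies by $\delta_{a_ia_{i+1}}$.

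\subsection{Jucys--Murphy elements}
The elements $L_k\in\cA_k$ and $\sigma_k\in\cA_{k+1}$ are defined in~\cite{En1} by a recursion. We need only their action, which determines them.
\begin{proposition}[{\cite[Sect.~5]{En1}; see also \cite[Sect.~2.4]{CD}}]\label{action}
Let $\bx\in X^{i-1}$ and $a,b\in X$, and suppress any later variables, which are unaffected. Then
\begin{align*}
(f(n-L_{2i-1}))(\bx,a)&=\sum_{u\in X}f((a\,u)\bx,a),&(f\sigma_{2i})(\bx,a,b)&=f((a\,b)\bx,a,b),\\
(fL_{2i})(\bx,a)&=\sum_{u\in X}f((a\,u)\bx,u),&(f\sigma_{2i+1})(\bx,a,b)&=f((a\,b)\bx,b,a).
\end{align*}
\end{proposition}
In particular, $\sigma_k$ acts by a symmetric matrix, and $s_i=\sigma_{2i}\sigma_{2i+1}$.

\section{A Cellular Basis}\label{sec:cell}
This section recalls the definitions which fix the normalisation of the seminormal basis. For $i\le j$, put $w_{i,j}=s_is_{i+1}\cdots s_{j-1}$ and $w_{j,i}=w_{i,j}^{-1}$. For $\lambda\in\hat A_k$ and $l=\lfloor k/2\rfloor-|\lambda|$, let
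\begin{align*}
E_k^\lambda=e_{k-1}e_{k-3}\cdots e_{k-2l+1}\quad\text{($l$ factors)},\qquad y_k^\lambda=E_k^\lambda\sum_{w\in\Sy_\lambda}w,
\end{align*}
where $\Sy_\lambda$ is the standard Young subgroup on the first $|\lambda|$ strands. Let $\cA_k^{\rhd\lambda}$ be the ideal generated by the $y_k^\mu$ with $\mu\rhd\lambda$. The \emph{branching factor} of a step $\lambda\to\mu$ from level $k-1$ to level $k$ is $d_{\lambda\to\mu}=\bar d\,E_{k-1}^\lambda\in\cA_k$, where
\begin{align*}
\bar d=\begin{cases}
1,&\text{if $\mu=\lambda$,}\\
w_{\mu_1+\cdots+\mu_j,\,|\mu|},&\text{if a node is added to row $j$,}\\
\sum_p w_{|\lambda|,\,p},&\text{if a node is removed from row $j$,}
\end{cases}
\end{align*}
and the sum runs over $\lambda_1+\cdots+\lambda_{j-1}<p\le\lambda_1+\cdots+\lambda_j$. For a path $\ft$ to level $k$, put $d_\ft=d_{\ft^{(k-1)}\to\ft^{(k)}}\cdots d_{\ft^{(0)}\to\ft^{(1)}}$.

\begin{theorem}[Enyang and Goodman~\cite{EG}]\label{cell}
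Let $\lambda\in\hat A_k$ and $y=y_k^\lambda$, and let $\bar y$ be the image of $y$ in $\cA_k/\cA_k^{\rhd\lambda}$. The cell module $\Delta_k^\lambda=\bar y\cA_k$ has $\mathbb{Z}[z]$-basis $\{m_\ft=\bar yd_\ft\mid\ft\in\hat A_k^\lambda\}$. Its bilinear form is given by $\bar y\,p\,p'^*y=\langle\bar yp,\bar yp'\rangle\,\bar y$ for $p,p'\in\cA_k$.
\end{theorem}

The next definition is that of Mathas~\cite{Mat}, as used in~\cite{En2}.
\begin{definition}
For $\ft\in\hat A_k^\lambda$, let $f_\ft=m_\ft F_\ft\in\Delta_k^\lambda\otimes\mathbb{F}$, where
\begin{align*}
F_\ft=\prod_{i=1}^k\ \prod_{\fu:\,c_\fu(i)\ne c_\ft(i)}\frac{L_i-c_\fu(i)}{c_\ft(i)-c_\fu(i)}
\end{align*}
and $\fu$ runs over all paths to level $k$.
\end{definition}

\section{A Seminormal Form}\label{sec:semi}
\subsection{Insertion and deletion}
Let $\iota_a^j$ insert a new letter $a$ into row $j$ of a tabloid. Its adjoint $\partial_a^j$ deletes $a$ if $a$ lies in row $j$, and gives zero otherwise. Both commute with permutations which fix $a$. Hence, by (S3),
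\begin{align}\label{contain}
P^\Lambda\iota_a^jP^\Gamma=0\quad\text{and}\quad P^\Gamma\partial_a^jP^\Lambda=0\qquad\text{unless $\Gamma\subset\Lambda$.}
\end{align}
If $\Lambda=\Gamma+\alpha$ with $\alpha$ in row $j$, and $a\in Y$, define mutually adjoint maps
\begin{align*}
U_a^\alpha=P^\Lambda\iota_a^j:S^\Gamma(Y\setminus a)\to S^\Lambda(Y),\qquad
D_a^\alpha=P^\Gamma\partial_a^j:S^\Lambda(Y)\to S^\Gamma(Y\setminus a).
\end{align*}
They satisfy $\omega U_a^\alpha=U^\alpha_{\omega a}\omega$ and $\omega D_a^\alpha=D^\alpha_{\omega a}\omega$ for $\omega\in\Sy_X$. In a product of such maps, the initial shape and the nodes determine the other shapes.

\begin{lemma}\label{exchange}
Let $a\ne b$. Whenever the left hand sides are defined, the following hold.
\begin{enumerate}
\item $D_b^\varepsilon U_a^\alpha=U_a^\alpha D_b^\varepsilon$ if $\varepsilon\ne\alpha$.
\item With $\xi=c(\beta)-c(\alpha)$,
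\begin{align*}
(a\,b)\,U_b^\beta U_a^\alpha=\xi^{-1}U_b^\beta U_a^\alpha+\eta\,U_b^\alpha U_a^\beta.
\end{align*}
The last term is absent if $\alpha$ and $\beta$ are adjacent. Otherwise $\eta=1$ if $\alpha$ is in a higher row than $\beta$, and $\eta=1-\xi^{-2}$ if it is in a lower row.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Gamma$ and $\Omega$ be the initial and final shapes, and let $i$ and $j$ be the rows of $\alpha$ and $\varepsilon$. Clearly $P^\Omega\partial_b^j\iota_a^iP^\Gamma=P^\Omega\iota_a^i\partial_b^jP^\Gamma$. Insert $1=\sum_\Lambda P^\Lambda$ in the middle of each side. By~\eqref{contain}, only $\Lambda=\Gamma\cup\Omega$ survives on the left, and only $\Lambda=\Gamma\cap\Omega$ on the right.

(2) Let $\Lambda=\Omega+\alpha+\beta$, let $v_0\in S^\Omega(Y\setminus\{a,b\})$, and put $v=U_b^\beta U_a^\alpha v_0$. By (S3), the vector $(a\,b)v$ can have components only of types $\Omega+\alpha$ and $\Omega+\beta$ under $\Sy_{Y\setminus b}$, and the second shape is a partition only if $\alpha$ and $\beta$ are not adjacent. The identity $J_b^Y(a\,b)=(a\,b)J_a^{Y\setminus b}+1$ gives $(J_b^Y-c(\alpha))(a\,b)v=v$. By (S4), the first component is therefore $\xi^{-1}v$.

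Suppose that $\alpha$ and $\beta$ are not adjacent and lie in rows $i<j$. By (S2), $P^{\Omega+\beta}$ annihilates $M^{\Omega+\alpha}$. So~\eqref{contain} allows us to omit the middle projection from $U_a^\beta U_b^\alpha$, and
\begin{align*}
(a\,b)v=U_a^\beta U_b^\alpha v_0=P^\Lambda\iota_a^j\iota_b^iv_0=P^\Lambda\iota_b^i\iota_a^jv_0.
\end{align*}
Applying $P_{Y\setminus b}^{\Omega+\beta}$ shows that the second component is $v'=U_b^\alpha U_a^\beta v_0$. Thus $(a\,b)v=\xi^{-1}v+v'$. Multiplying by $(a\,b)$ gives $(a\,b)v'=-\xi^{-1}v'+(1-\xi^{-2})v$, which is the remaining case.
\end{proof}

\begin{lemma}\label{orth}
For $a,b\in Y$, the following hold:
\begin{align}
D_a^\beta U_a^\alpha&=\delta_{\alpha\beta}\,\kappa_\alpha^{-1},&
\sum_{\alpha\in R(\Lambda)}\kappa_\alpha U_a^\alpha D_a^\alpha&=1\quad\text{on $S^\Lambda(Y)$},\label{orth1}\\
\sum_{u\in Y}U_u^\beta D_u^\alpha&=\delta_{\alpha\beta}\,\gamma_\alpha,&
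\sum_{\alpha\in A(\Gamma)}\gamma_\alpha^{-1}D_b^\alpha U_a^\alpha&=\delta_{ab}\quad\text{on $S^\Gamma(Y\setminus a)$}.\label{orth2}
\end{align}
\end{lemma}
\begin{proof}
By Schur's lemma, the operators in the left column vanish if $\alpha\ne\beta$ and are scalars if $\alpha=\beta$. Write $D_a^\alpha U_a^\alpha=\nu_{\Gamma\to\Lambda}$, where $\Lambda=\Gamma+\alpha$, so that $U_a^\alpha$ multiplies squared norms by $\nu_{\Gamma\to\Lambda}$. We show that $\nu=\kappa^{-1}$ by induction on $|\Lambda|$.

Suppose that $\alpha$ lies in the last row $j$ of $\Lambda$. No partition strictly dominating $\Gamma$ is contained in $\Lambda$, so (S2) and~\eqref{contain} give $U_a^\alpha[T]=[\iota_a^jT]$. By~\eqref{tabnorm}, $\nu_{\Gamma\to\Lambda}=\Lambda_j/(\gamma_\alpha\kappa_\alpha)$, and here $\gamma_\alpha=\Lambda_j$.

Otherwise let $\beta$ be the last node of the last row, and let $\Omega=\Lambda-\alpha-\beta$. Taking norms in Lemma~\ref{exchange}(2), whose two summands are orthogonal, gives
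\begin{align*}
(1-\xi^{-2})\,\nu_{\Omega\to\Omega+\alpha}\,\nu_{\Omega+\alpha\to\Lambda}=\nu_{\Omega\to\Gamma}\,\nu_{\Gamma\to\Lambda}.
\end{align*}
The first three values of $\nu$ are already known. The numbers $\kappa^{-1}$ satisfy the same equation, because $\beta$ changes no hook in the column of $\alpha$, while $\alpha$ changes one hook length in the column of $\beta$, from $|\xi|$ to $|\xi|+1$. This completes the induction.

The trace of $\sum_uU_u^\alpha D_u^\alpha$ is now $|Y|\kappa_\alpha^{-1}\dim S^\Gamma=\gamma_\alpha\dim S^\Lambda$, so the left column is proved. It provides left inverses for the maps
\begin{align*}
(U_a^\alpha):\bigoplus_\alpha S^{\Lambda-\alpha}(Y\setminus a)\to S^\Lambda(Y),\qquad
(D_u^\alpha):\bigoplus_\alpha S^{\Gamma+\alpha}(Y)\to\bigoplus_uS^\Gamma(Y\setminus u).
\end{align*}
By (S3), each is a map between spaces of equal dimension. The left inverses are therefore right inverses, and this is the right column.
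\end{proof}

\subsection{Path functions}
Let $r=\lceil k/2\rceil$. For $\ba\in X^r$, put $Y_\ba=X$ if $k$ is even and $Y_\ba=X\setminus a_r$ if $k$ is odd. For $\lambda\in\hat A_k$, with padding $\Lambda=\lambda[\,|Y_\ba|\,]$, let $W_k^\lambda$ be the space of functions $f$ on $X^r$ such that
\begin{align*}
f(\ba)\in S^\Lambda(Y_\ba)\qquad\text{and}\qquad f(\omega\ba)=\omega f(\ba)\quad\text{for all $\omega\in\Sy_X$.}
\end{align*}
It is a right $\cA_k$-module. We give it the inner product $(f,f')=\frac{H(\Lambda)}{n!}\sum_\ba(f(\ba),f'(\ba))$, for which $p^*$ is adjoint to $p\in\cA_k$. The space $W_0^\emptyset$ is spanned by the one-row tabloid $\mathbf{1}$, of norm $1$.

For a step $\lambda\to\mu$ from level $k-1$ to level $k$ which uses the node $\alpha$, define $\Theta_\alpha:W_{k-1}^\lambda\to W_k^\mu$ and $\Pi_\alpha:W_k^\mu\to W_{k-1}^\lambda$ by
\begin{align*}
(\Theta_\alpha f)(\bx,a)&=U_a^\alpha f(\bx,a),&(\Pi_\alpha f)(\bx,a)&=\kappa_\alpha D_a^\alpha f(\bx,a),&&\text{if $k$ is even,}\\
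(\Theta_\alpha f)(\bx,a)&=D_a^\alpha f(\bx),&(\Pi_\alpha f)(\bx)&=\gamma_\alpha^{-1}\textstyle\sum_uU_u^\alpha f(\bx,u),&&\text{if $k$ is odd,}
\end{align*}
where $\bx\in X^{r-1}$. These maps commute with $\cA_{k-1}$, which does not alter the variable $a_r$. If the path $\ft$ uses the nodes $\alpha_1,\ldots,\alpha_k$, put
\begin{align*}
\phi_\ft=\Theta_{\alpha_k}\cdots\Theta_{\alpha_1}\mathbf{1}.
\end{align*}
This is the function~\eqref{slogan}.

\begin{proposition}\label{pathbasis}
The $\phi_\ft$, for $\ft\in\hat A_k^\lambda$, form an orthogonal basis of $W_k^\lambda$. The coefficient of $\phi_\ft$ in $f$ is the coefficient of $\mathbf{1}$ in $\Pi_{\alpha_1}\cdots\Pi_{\alpha_k}f$. Moreover,
\begin{align*}
\phi_\ft L_i=c_\ft(i)\phi_\ft\quad(1\le i\le k),\qquad (\phi_\ft,\phi_\ft)=\prod_{i\ \mathrm{even}}\gamma_\ft(i)\prod_{i\ \mathrm{odd}}\kappa_\ft(i)^{-1}.
\end{align*}
\end{proposition}
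\begin{proof}
For the steps ending at a given vertex, Lemma~\ref{orth} says that $\Pi_\beta\Theta_\alpha=\delta_{\alpha\beta}$ and $\sum_\alpha\Theta_\alpha\Pi_\alpha=1$. Since the hook products at the two ends of a step have ratio $\gamma_\alpha\kappa_\alpha$, the adjoint of $\Theta_\alpha$ is $\gamma_\alpha\Pi_\alpha$ for even $k$, and $\kappa_\alpha^{-1}\Pi_\alpha$ for odd $k$. By Proposition~\ref{action} and equivariance,
\begin{align*}
((\Theta_\alpha f)L_k)(\bx,a)&=J_a^XU_a^\alpha f(\bx,a),&&\text{if $k$ is even,}\\
((\Theta_\alpha f)(n-L_k))(\bx,a)&=D_a^\alpha J_a^Xf(\bx),&&\text{if $k$ is odd.}
\end{align*}
By (S4), both are equal to $c(\alpha)(\Theta_\alpha f)(\bx,a)$. All the assertions follow by induction on $k$.
\end{proof}

\subsection{Identification with the cell module}
Let $\lambda\in\hat A_k$ and $m=|\lambda|$. Call $\ba\in X^r$ \emph{admissible} if $a_1,\ldots,a_m$ are distinct elements of $Y_\ba$ and, when $k$ is odd, also $a_{m+1}=\cdots=a_r$. For such $\ba$, let $T_k^\lambda(\ba)$ be the tabloid on $Y_\ba$ which has the first $\lambda_1$ of the letters $a_1,\ldots,a_m$ in row $1$, the next $\lambda_2$ in row $2$, and so on, with all other letters in row $0$. Put $T_k^\lambda(\ba)=0$ for other $\ba$, and define $g_k^\lambda\in W_k^\lambda$ by
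\begin{align*}
g_k^\lambda(\ba)=[T_k^\lambda(\ba)].
\end{align*}
The next lemma accounts for the normalisation of the $f_\ft$.

\begin{lemma}\label{key}
If a step $\lambda\to\mu$ from level $k-1$ to level $k$ uses the node $\alpha$, then $\Pi_\alpha(g_k^\mu d_{\lambda\to\mu})=g_{k-1}^\lambda$.
\end{lemma}
\begin{proof}
Write $m=|\lambda|$, $T=T_{k-1}^\lambda$ and $h=g_k^\mu d_{\lambda\to\mu}$. Let $j\ge0$ be the row of $\alpha$, and let $\Gamma\subset\Lambda$ be the two padded shapes.

\textsc{Case 1.} Let $k=2r$. The factor $E_{k-1}^\lambda$ multiplies by the indicator function of $a_{m+1}=\cdots=a_r$. If $j>0$, then $\bar d=w_{p,m+1}$, where $p$ is the last position in row $j$, and
\begin{align*}
(fw_{p,m+1})(a_1,\ldots,a_{m+1})=f(a_1,\ldots,a_{p-1},a_{m+1},a_p,\ldots,a_m).
\end{align*}
Hence
\begin{align}\label{up}
h(\ba)=[\iota_{a_r}^jT(\ba)].
\end{align}
If $j=0$, then~\eqref{up} still holds, except possibly when $a_r\in\{a_1,\ldots,a_m\}$. In that case $T(\ba)=0$, and $D_{a_r}^\alpha h(\ba)\in S^\Gamma$ is fixed by all permutations of $X\setminus\{a_1,\ldots,a_m\}$. As $\Gamma_0=n-m-1$, it vanishes by (S2). So in every case $(\Pi_\alpha h)(\ba)=\kappa_\alpha D_{a_r}^\alpha P^\Lambda\iota_{a_r}^jT(\ba)$. The map $\kappa_\alpha D_{a_r}^\alpha P^\Lambda\iota_{a_r}^j:M^\Gamma\to S^\Gamma$ is equivariant and, by~\eqref{orth1}, is the identity on $S^\Gamma$. It is therefore $P^\Gamma$.

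\textsc{Case 2.} Let $k=2r-1$ and $\ba=(\bx,a_r)$. The factor $E_{k-1}^\lambda$ sums over $a_{m+1},\ldots,a_{r-1}$, and only the term in which these all equal $a_r$ survives. If $j>0$, then $w_{m,p}$ moves the argument $a_p$ to position $m$. It contributes zero unless $a_p=a_r$, and then it contributes the projection of $T(\bx)$ with $a_p$ deleted. Summing over the positions $p$ in row $j$, we obtain
\begin{align*}
h(\ba)=[\partial_{a_r}^jT(\bx)].
\end{align*}
For $j=0$ this is immediate from the definitions. So $(\Pi_\alpha h)(\bx)$ is the image of $T(\bx)$ under $\gamma_\alpha^{-1}\sum_uU_u^\alpha P^\Gamma\partial_u^j:M^\Lambda\to S^\Lambda$. This map is equivariant and, by~\eqref{orth2}, is the identity on $S^\Lambda$. It is therefore $P^\Lambda$.
\end{proof}

\begin{proposition}\label{iso}
For all large $n$, the specialisation of $\Delta_k^\lambda$ at $z=n$, over $\Q$, is isomorphic to $W_k^\lambda$ by a map which preserves the bilinear forms and sends $f_\ft$ to $\phi_\ft$.
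\end{proposition}
\begin{proof}
We first show that $\cA_k^{\rhd\lambda}$ annihilates $W_k^\lambda$. Let $f\in W_k^\lambda$, let $\mu\rhd\lambda$, and put $h=fy_k^\mu$. If $k$ is even, then $h$ depends only on $a_1,\ldots,a_{|\mu|}$. If $k$ is odd, then $h$ vanishes unless the remaining variables equal $a_r$. In both cases, $h(\ba)$ is fixed by all permutations of $Y_\ba\setminus\{a_1,\ldots,a_{|\mu|}\}$. If this set has more than $\Lambda_0$ elements, then $h(\ba)=0$ by (S2). If not, then $|\mu|=|\lambda|$ and $a_1,\ldots,a_{|\mu|}$ are distinct elements of $Y_\ba$. The symmetry of $h$ under $\Sy_\mu$ then shows that $h(\ba)$ is fixed by a Young subgroup of type $\mu[\,|Y_\ba|\,]\rhd\Lambda$, and again $h(\ba)=0$.

Write $g=g_k^\lambda$ and $y=y_k^\lambda$. Put $q=\lambda!\,n^l$ for even $k$ and $q=\lambda!$ for odd $k$. Then $gy=qg$. There are $q\,n!/\Lambda!$ admissible $\ba$, so~\eqref{tabnorm} gives $(g,g)=q$. The module homomorphism $p\mapsto q^{-1}gp$ is defined on $\cA_k/\cA_k^{\rhd\lambda}$, and restricts to a map $\Delta_k^\lambda\to W_k^\lambda$ with $\bar yp\mapsto gp$. This map preserves the forms, since at $z=n$
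\begin{align*}
(gp,gp')=q^{-2}(gy\,p\,p'^*y,\,g)=q^{-2}\langle\bar yp,\bar yp'\rangle(gy,g)=\langle\bar yp,\bar yp'\rangle.
\end{align*}

By Lemma~\ref{key} and induction, $\Pi_{\alpha_1}\cdots\Pi_{\alpha_k}(gd_\ft)=\mathbf{1}$, so $\phi_\ft$ has coefficient $1$ in $gd_\ft$. For large $n$, the element $F_\ft$ has no pole at $z=n$, and $\phi_\fs F_\ft=\delta_{\fs\ft}\phi_\ft$ by Proposition~\ref{pathbasis}. Hence $f_\ft\mapsto gd_\ft F_\ft=\phi_\ft$. The specialised map is thus a surjection between spaces of dimension $|\hat A_k^\lambda|$.
\end{proof}

In particular, the determinant of the matrix expressing the $f_\ft$ in terms of the $m_\ft$ is non-zero, so the $f_\ft$ form a basis of $\Delta_k^\lambda\otimes\mathbb{F}$. For $p\in\cA_k$, define $p(\fs,\ft)\in\mathbb{F}$ by
\begin{align*}
f_\ft\,p=\sum_\fs p(\fs,\ft)f_\fs.
\end{align*}
By Proposition~\ref{iso}, the value of $p(\fs,\ft)$ at a large integer $n$ is the coefficient of $\phi_\fs$ in $\phi_\ft p$. A rational function is determined by these values. \emph{It is therefore enough to prove formulae for the $\phi_\ft$.} As a first instance, Proposition~\ref{pathbasis} and the $\cA_{k-1}$-linearity of $\Theta_\alpha$ give the following.

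\begin{corollary}\label{norms}
The basis $\{f_\ft\}$ is orthogonal, $f_\ft L_i=c_\ft(i)f_\ft$, and
\begin{align}\label{eq:norm}
\langle f_\ft,f_\ft\rangle=\prod_{i\ \mathrm{even}}\gamma_\ft(i)\prod_{i\ \mathrm{odd}}\kappa_\ft(i)^{-1}.
\end{align}
If $p\in\cA_i$ with $i\le k$, then $p(\fs,\ft)=0$ unless $\fs$ and $\ft$ agree from level $i$ onwards, in which case $p(\fs,\ft)$ may be computed from their truncations to level $i$.
\end{corollary}

\section{Main Results}\label{sec:main}
By Corollary~\ref{norms}, it suffices to describe $e_k$ and $\sigma_k$ on paths to level $k+1$. Fix $\lambda\in\hat A_{k+1}$; all paths below belong to $\hat A_{k+1}^\lambda$. Write $\fs\simat{i}\ft$ if $\fs$ and $\ft$ agree except possibly at level $i$, and $\fs\appat{k}\ft$ if they agree except possibly at levels $k-1$ and $k$. Write $\ft\succ\fs$ if $\ft^{(i)}\rhd\fs^{(i)}$ at the last level $i$ where they differ. Let $\bar k$ be the even member of $\{k-1,k\}$.

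\begin{theorem}\label{thm:e}
Let $k\ge1$. Then $e_k(\fs,\ft)=0$ unless $\fs\simat{k}\ft$ and $\ft^{(k-1)}=\lambda$, in which case
\begin{align}\label{eq:e}
e_k(\fs,\ft)=\begin{cases}\gamma_\fs(k)^{-1}\kappa_\ft(k)^{-1},&\text{if $k$ is even,}\\ \kappa_\fs(k)\,\gamma_\ft(k),&\text{if $k$ is odd.}\end{cases}
\end{align}
In terms of $\rho=\fs^{(k)}$ and $\mu=\ft^{(k)}$, these entries are as follows.
\begin{enumerate}
\item If $k$ is even, then
\begin{align*}
e_k(\fs,\ft)&=\begin{cases}
1/\gamma_{\lambda\to\rho},&\text{if $\rho\ne\lambda=\mu$,}\\
e_k(\fs,\fs)e_k(\ft,\ft)\gamma_{\lambda\to\mu},&\text{if $\rho=\lambda\ne\mu$,}\\
e_k(\ft,\ft)\gamma_{\lambda\to\mu}/\gamma_{\lambda\to\rho},&\text{if $\rho\ne\lambda\ne\mu$,}
\end{cases}\\
e_k(\ft,\ft)&=\begin{cases}
\dfrac{\prod_{\beta\in R(\lambda)}(z-c(\beta)-|\lambda|)}{\prod_{\beta\in A(\lambda)}(z-c(\beta)-|\lambda|)},&\text{if $\mu=\lambda$,}\medskip\\
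\dfrac{z-c(\alpha)-|\lambda|-1}{z-c(\alpha)-|\lambda|}\cdot\dfrac{\prod_{\beta\in R(\lambda)}(c(\alpha)-c(\beta))}{\prod_{\beta\in A(\lambda),\,\beta\ne\alpha}(c(\alpha)-c(\beta))},&\text{if $\mu=\lambda+\alpha$.}
\end{cases}
\end{align*}
\item If $k$ is odd, then
\begin{align*}
e_k(\fs,\ft)&=\begin{cases}
\gamma_{\mu\to\lambda},&\text{if $\rho=\lambda\ne\mu$,}\\
e_k(\fs,\fs)e_k(\ft,\ft)/\gamma_{\rho\to\lambda},&\text{if $\rho\ne\lambda=\mu$,}\\
e_k(\fs,\fs)\gamma_{\mu\to\lambda}/\gamma_{\rho\to\lambda},&\text{if $\rho\ne\lambda\ne\mu$,}
\end{cases}\\
e_k(\ft,\ft)&=\begin{cases}
\dfrac{\prod_{\beta\in A(\lambda)}(z-c(\beta)-|\lambda|)}{\prod_{\beta\in R(\lambda)}(z-c(\beta)-|\lambda|)},&\text{if $\mu=\lambda$,}\medskip\\
-\dfrac{z-c(\alpha)-|\lambda|+1}{z-c(\alpha)-|\lambda|}\cdot\dfrac{\prod_{\beta\in A(\lambda)}(c(\alpha)-c(\beta))}{\prod_{\beta\in R(\lambda),\,\beta\ne\alpha}(c(\alpha)-c(\beta))},&\text{if $\mu=\lambda-\alpha$.}
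\end{cases}
\end{align*}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:young}
Let $k\ge2$, and suppose that $\ft^{(k-2)}\ne\ft^{(k)}$ and $\ft^{(k-1)}\ne\ft^{(k+1)}$. There is at most one path $\ft\sigma_k\ne\ft$ with $\ft\sigma_k\appat{k}\ft$. With $\xi=c_\ft(k+1)-c_\ft(k-1)$,
\begin{align*}
f_\ft\sigma_k=\begin{cases}
\xi^{-1}f_\ft,&\text{if $\ft\sigma_k$ does not exist,}\\
\xi^{-1}f_\ft+f_{\ft\sigma_k},&\text{if $\ft\succ\ft\sigma_k$,}\\
\xi^{-1}f_\ft+(1-\xi^{-2})f_{\ft\sigma_k},&\text{if $\ft\sigma_k\succ\ft$.}
\end{cases}
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:back}
Let $k\ge2$, and suppose that $\ft^{(k-2)}=\ft^{(k)}$ or $\ft^{(k-1)}=\ft^{(k+1)}$. There is a unique path $\fv\appat{k}\ft$ which satisfies both equalities. We have $\sigma_k(\fs,\ft)=0$ unless $\fs\appat{k}\ft$, and for $\fs\appat{k}\ft$ the following hold.
\begin{enumerate}
\item If $c_\fs(k+1)\ne c_\ft(k-1)$, then
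\begin{align}\label{eq:sigma}
\sigma_k(\fs,\ft)=e_{\bar k}(\fs,\ft)+\frac{\delta_{\fs\ft}-e_k(\fs,\fv)\,e_{k-1}(\fv,\ft)}{c_\fs(k+1)-c_\ft(k-1)}.
\end{align}
\item If $c_\fs(k+1)=c_\ft(k-1)$ and $\fs\ne\ft$, then part \textup{(1)} gives $\sigma_k(\ft,\fs)$, and
\begin{align*}
\sigma_k(\fs,\ft)=\sigma_k(\ft,\fs)\,\frac{\langle f_\ft,f_\ft\rangle}{\langle f_\fs,f_\fs\rangle},
\end{align*}
where the norms are given by~\eqref{eq:norm}.
\item If $c_\fs(k+1)=c_\ft(k-1)$ and $\fs=\ft$, then $\ft=\fv$, and
\begin{align*}
\sigma_k(\fv,\fv)=e_{\bar k}(\fv,\fv)+\frac{1}{e_{\bar k}(\fv,\fv)}\sum_{\fu\simat{\bar k}\fv,\ \fu\ne\fv}\frac{e_{\bar k}(\fu,\fu)}{c_\fv(\bar k)-c_\fu(\bar k)}.
\end{align*}
\end{enumerate}
\end{theorem}

\subsection{Proof of Main Results}
We need one relation, which is a compact form of the commutation relations used in~\cite{En2} and~\cite{CD}. Put $\tau_k=\sigma_k-e_{\bar k}$. We write the argument of $f\in W_{k+1}^\lambda$ as $(\bx,a,b)$, where $a$ and $b$ are the last two variables. Thus $f\tau_k$ agrees with $f\sigma_k$ where $a\ne b$, and vanishes where $a=b$. For odd $k$, equivariance gives
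\begin{align}\label{sigmaodd}
(f\sigma_k)(\bx,a,b)=(a\,b)f(\bx,a,b).
\end{align}

\begin{lemma}\label{commutator}
On $W_{k+1}^\lambda$, the element $\sigma_k$ commutes with $\cA_{k-2}$, we have $\tau_ke_{\bar k}=e_{\bar k}\tau_k=0$, and
\begin{align}\label{eq:comm}
\tau_kL_{k+1}-L_{k-1}\tau_k=1-e_{k-1}e_k.
\end{align}
\end{lemma}
\begin{proof}
The algebra $\cA_{k-2}$ alters neither $a$ nor $b$ and, for even $k$, acts on $\bx$ alone. So the first two assertions follow from Proposition~\ref{action} and~\eqref{sigmaodd}.

Let $k$ be odd. Then $(fe_{k-1}e_k)(\bx,a,b)=f(\bx,a,a)$, so both sides of~\eqref{eq:comm} give $0$ where $a=b$. Where $a\ne b$,
\begin{align*}
(f\tau_kL_{k+1})(\bx,a,b)&=J_b^X(a\,b)f(\bx,a,b)=(a\,b)\sum_u(a\,u)f(\bx,a,b),\\
(fL_{k-1}\tau_k)(\bx,a,b)&=(a\,b)\sum_u(a\,u)f(\bx,a,(a\,u)b).
\end{align*}
Only the terms with $u=b$ differ, and their difference is $f(\bx,a,b)-f(\bx,a,a)$.

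Let $k$ be even. Then $(fe_{k-1}e_k)(\bx,a,b)=\delta_{ab}\sum_uf(\bx,u,b)$. With $L_i'=n-L_i$, the left side of~\eqref{eq:comm} is $L'_{k-1}\tau_k-\tau_kL'_{k+1}$. Where $a=b$, it gives $-\sum_{u\ne b}f(\bx,u,b)$, as required. Where $a\ne b$, it gives
\begin{align*}
\sum_uf((a\,u)(a\,b)\bx,a,b)-\sum_{u\ne a}f((a\,b)(b\,u)\bx,a,b).
\end{align*}
Since $(a\,b)(b\,u)=(a\,u')(a\,b)$ with $u'=(a\,b)u$, everything cancels except the term $u=b$ of the first sum, which is $f(\bx,a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:e}]
Let $\alpha$ and $\beta$ be the nodes used by $\ft$ at steps $k$ and $k+1$. If $k$ is even, the two leftmost factors of $\phi_\ft$ are $D_b^\beta U_a^\alpha$. By Lemma~\ref{orth}, $e_k$ replaces them by
\begin{align*}
\delta_{ab}D_b^\beta U_a^\alpha=\delta_{\alpha\beta}\,\kappa_\alpha^{-1}\delta_{ab}=\delta_{\alpha\beta}\sum_\varepsilon\gamma_\varepsilon^{-1}\kappa_\alpha^{-1}D_b^\varepsilon U_a^\varepsilon.
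\end{align*}
If $k$ is odd, the two factors are $U_b^\beta D_b^\alpha$, and $e_k$ replaces them by
\begin{align*}
\sum_uU_u^\beta D_u^\alpha=\delta_{\alpha\beta}\,\gamma_\alpha=\delta_{\alpha\beta}\sum_\varepsilon\kappa_\varepsilon\gamma_\alpha U_b^\varepsilon D_b^\varepsilon.
\end{align*}
This proves the vanishing statement and~\eqref{eq:e}. The three-case formulae follow because $\kappa=1$ for a node in row $0$. For the diagonal entries, substitute~\eqref{padnodes} into~\eqref{eq:hooks}. Use the last expression, with $\Lambda=\lambda[n]$, if $\mu=\lambda-\alpha$, and the middle expression, with $\Gamma=\lambda[n-1]$, in the other cases.
\end{proof}

In the remaining proofs, the \emph{word} of a path is the triple of nodes which it uses at steps $k-1$, $k$ and $k+1$. For a word $(\alpha,\varepsilon,\beta)$, the formal sum $\alpha-\varepsilon+\beta$ depends only on the shapes at levels $k-2$ and $k+1$. It is therefore constant on each $\appat{k}$-class.

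\begin{proof}[Proof of Theorem~\ref{thm:young}]
Write the word of $\ft$ as $(\alpha,\varepsilon,\beta)$ if $k$ is odd, and as $(\beta,\varepsilon,\alpha)$ if $k$ is even. The padded shapes at levels $k-2,\ldots,k+1$, read backwards if $k$ is even, are then
\begin{align*}
\Gamma,\quad\Gamma+\alpha,\quad\Gamma+\alpha-\varepsilon,\quad\Gamma+\alpha-\varepsilon+\beta,
\end{align*}
and $\xi=c(\beta)-c(\alpha)$ for both parities. By hypothesis $\varepsilon\notin\{\alpha,\beta\}$, so another path in the class can arise only by exchanging $\alpha$ and $\beta$. This is impossible if they are adjacent. If they are not, then $\Gamma-\varepsilon+\beta$ and its union with $\Gamma$ are partitions, so $\ft\sigma_k$ exists. At level $k$, the path $\ft$ has $\alpha$ where $\ft\sigma_k$ has $\beta$. Thus $\ft\succ\ft\sigma_k$ if $\alpha$ is the higher node, and $\ft\sigma_k\succ\ft$ otherwise.

In the notation of Lemma~\ref{exchange},
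\begin{align}\label{three}
(a\,b)\,U_b^\beta D_b^\varepsilon U_a^\alpha=\xi^{-1}U_b^\beta D_b^\varepsilon U_a^\alpha+\eta\,U_b^\alpha D_b^\varepsilon U_a^\beta.
\end{align}
Indeed, for $a=b$ every term vanishes by~\eqref{orth1}. For $a\ne b$, move $D_b^\varepsilon$ to the right by part (1) of that lemma and apply part (2).

If $k$ is odd, the three leftmost factors of $\phi_\ft$ are $U_b^\beta D_b^\varepsilon U_a^\alpha$, and the theorem follows from~\eqref{sigmaodd} and~\eqref{three}. If $k$ is even, they are $D_b^\alpha U_a^\varepsilon D_a^\beta$. These are applied to an equivariant function of $\bx$, so $\sigma_k$ multiplies them on the right by $(a\,b)$. The theorem now follows from the adjoint of~\eqref{three}, with $a$ and $b$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:back}]
Here the padded shapes at levels $k-2$ and $k+1$ are $\Gamma$ and $\Gamma+\alpha$, in some order, for a single node $\alpha$. The path $\fv$ is the one with word $(\alpha,\alpha,\alpha)$. The class consists of the paths $\fu\simat{k-1}\fv$, with words $(\varepsilon,\varepsilon,\alpha)$, and the paths $\fu\simat{k}\fv$, with words $(\alpha,\varepsilon,\varepsilon)$.

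Let $\fs$ lie in the class. Of the last node in the word of $\fs$ and the first node in the word of $\ft$, one lies in $A(\Gamma)$ and the other in $R(\Gamma+\alpha)\subseteq R(\Gamma)\cup\{\alpha\}$. Their contents agree only if both are $\alpha$. Hence
\begin{align}\label{resonance}
c_\fs(k+1)=c_\ft(k-1)\quad\Longleftrightarrow\quad\fs\simat{k-1}\fv\ \text{ and }\ \ft\simat{k}\fv.
\end{align}
In particular, this condition holds for both $(\fs,\ft)$ and $(\ft,\fs)$ only if $\fs=\ft=\fv$.

By Lemma~\ref{commutator}, $\sigma_k$ commutes with $L_1,\ldots,L_{k-2}$, so $\sigma_k(\fs,\ft)=0$ for $\fs$ outside the class. By Theorem~\ref{thm:e}, the product $e_k(\fs,\fu)e_{k-1}(\fu,\ft)$ vanishes unless $\fu=\fv$. The $(\fs,\ft)$ entry of~\eqref{eq:comm} therefore reads
\begin{align}\label{entry}
(c_\fs(k+1)-c_\ft(k-1))\,\tau_k(\fs,\ft)=\delta_{\fs\ft}-e_k(\fs,\fv)\,e_{k-1}(\fv,\ft).
\end{align}
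This proves (1). Part (2) follows from~\eqref{resonance} and the self-adjointness of $\sigma_k$.

For (3), take the $(\fv,\fv)$ entry of $\tau_ke_k=0$ if $k$ is even, and of $e_{k-1}\tau_k=0$ if $k$ is odd. This gives, respectively,
\begin{align*}
\sum_{\fu\simat{k}\fv}e_k(\fv,\fu)\,\tau_k(\fu,\fv)=0,\qquad\sum_{\fu\simat{k-1}\fv}\tau_k(\fv,\fu)\,e_{k-1}(\fu,\fv)=0.
\end{align*}
By~\eqref{eq:e}, we have $e_{k-1}(\fv,\fv)e_k(\fv,\fv)=1$ and $e_{\bar k}(\fu,\fv)e_{\bar k}(\fv,\fu)=e_{\bar k}(\fu,\fu)e_{\bar k}(\fv,\fv)$. Together with~\eqref{entry}, these show that in either sum the term with $\fu\ne\fv$ equals $-e_{\bar k}(\fu,\fu)/(c_\fv(\bar k)-c_\fu(\bar k))$. Solving for $\tau_k(\fv,\fv)$ completes the proof.
\end{proof}

\begin{remark}\label{compare}
Theorem~\ref{thm:e} is~\cite[Theorems~5.1 and~5.2]{En2}, and Theorem~\ref{thm:young} comprises parts (4) and (5) of~\cite[Theorems~5.3 and~5.4]{En2}. Parts (1), (2) and (3) of the latter theorems concern, in turn, the cases $\ft=\fv$, $\fv\ne\ft\simat{k-1}\fv$ and $\fv\ne\ft\simat{k}\fv$. To recover the expressions given there, put~\eqref{eq:sigma} over the denominator $c_\fs(k+1)-c_\ft(k-1)$. Note that $c_\fs(k+1)=z-c_\fs(k)$ if $\fs\simat{k}\fv$, while $c_\fs(k+1)=c_\fv(k-1)$ if $\fs\simat{k-1}\fv$. The numerators are as follows, where $e_{k-1}(\ft,\ft)=0$ in part (3).
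\begin{center}
\begin{tabular}{lll}
\toprule
$k$&Parts&Numerator\\
\midrule
even&(1), (3)&$\delta_{\fs\ft}+\big(z-c_\fs(k)-c_\ft(k-1)-e_{k-1}(\ft,\ft)\big)e_k(\fs,\ft)$\\
even&(2)&$\delta_{\fs\ft}-e_{k-1}(\fv,\ft)e_k(\fs,\fv)$\\
odd&(1), (3)&$\delta_{\fs\ft}-e_{k-1}(\ft,\ft)e_k(\fs,\ft)$\\
odd&(2)&$\delta_{\fs\ft}-e_{k-1}(\fv,\ft)e_k(\fs,\fv)+\big(c_\fv(k-1)-c_\ft(k-1)\big)e_{k-1}(\fs,\ft)$\\
\bottomrule
\end{tabular}
\end{center}
The other formula in part (3) is Theorem~\ref{thm:back}(2). Our statements differ from those in the arXiv version of~\cite{En2} in three respects.
\begin{enumerate}
\item[(a)] Part (1) there asserts that $\sigma_k(\fv,\fv)=c_\fv(\bar k)/e_{k-1}(\fv,\fv)$. This fails in the examples of Sect.~\ref{sec:tables}. The correct value is given by Theorem~\ref{thm:back}(3).
\item[(b)] Part (2) there includes the additional assertion $\sigma_k(\fv,\ft)=c_\ft(\bar k)e_k(\fv,\ft)$, which fails in the same examples. It is not needed, since~\eqref{eq:sigma} covers this entry.
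\item[(c)] The off-diagonal formula in part (1) there has zero denominator when $\fs\simat{k-1}\fv$. These entries are given by Theorem~\ref{thm:back}(2). For odd $k$, that formula also has $e_{k-1}(\fs,\ft)$ misprinted for $e_k(\fs,\ft)$.
\end{enumerate}
\end{remark}

\section{Tables of Representing Matrices}\label{sec:tables}
We illustrate the formulae with $k=3$ and $\lambda=\square=(1)$. There are three paths, and $\fv=\ft_2$.
\begin{center}
\begin{tabular}{lccc}
\toprule
$\ft$&$c_\ft(2)$&$c_\ft(4)$&$\langle f_\ft,f_\ft\rangle$\\
\midrule
$\ft_1=(\emptyset,\emptyset,\emptyset,\emptyset,\square)$&$z$&$0$&$z$\\
$\ft_2=(\emptyset,\emptyset,\square,\emptyset,\square)$&$0$&$0$&$(z-1)/z$\\
$\ft_3=(\emptyset,\emptyset,\square,\square,\square)$&$0$&$z-1$&$z(z-2)/(z-1)$\\
\bottomrule
\end{tabular}
\end{center}
With $p(\ft_i,\ft_j)$ in row $i$ and column $j$, Theorems~\ref{thm:e} and~\ref{thm:back} give
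\begin{align*}
e_2\mapsto\begin{bmatrix}\frac1z&\frac{z-1}{z^2}&0\\[2pt]1&\frac{z-1}{z}&0\\[2pt]0&0&0\end{bmatrix},\quad
e_3\mapsto\begin{bmatrix}0&0&0\\[2pt]0&\frac{z}{z-1}&\frac{z^2(z-2)}{(z-1)^2}\\[2pt]0&1&\frac{z(z-2)}{z-1}\end{bmatrix},\quad
\sigma_3\mapsto\begin{bmatrix}0&\frac1z&\frac{z-2}{z-1}\\[2pt]\frac{z}{z-1}&\frac{z-2}{z-1}&-\frac{z(z-2)}{(z-1)^2}\\[2pt]1&-\frac1z&\frac{1}{z-1}\end{bmatrix}.
\end{align*}
For $k=4$, the same three matrices represent $e_4$, $e_3$ and $\sigma_4$ on the class
\begin{align*}
(\emptyset,\emptyset,\square,\emptyset,\emptyset,\emptyset),\qquad
\fv=(\emptyset,\emptyset,\square,\emptyset,\square,\emptyset),\qquad
(\emptyset,\emptyset,\square,\square,\square,\emptyset).
\end{align*}
All of these agree with the tables in~\cite{En2}. In both examples the two expressions quoted in Remark~\ref{compare}(a) and~(b) are zero, whereas the row of $\sigma_k$ indexed by $\fv$ has no zero entry.

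\end{document}
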